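\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\OO}{\mathbb O}
\newcommand{\WA}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Large Simple Modules for Enveloping Algebras\\ and Quantized Symplectic Singularities}
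\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{ABSTRACT}\end{center}
\begin{quote}\small
Let $\g$ be a complex semisimple Lie algebra, and let $J$ be a primitive ideal of $U(\g)$ with $d=\GK U(\g)/J>0$. We prove that the Gelfand--Kirillov dimensions of the simple modules with annihilator $J$ are exactly the integers $d/2,\dots,d-1$. The main step applies to every quantization $A$ of a conical symplectic singularity: each prime ideal $P$ of infinite codimension is the annihilator of a simple module of dimension $\GK(A/P)-1$. When $\GK A\ge 4$, we also find $u\in A$ such that $A(u-\zeta)$ is a maximal left ideal for every scalar $\zeta\neq0$. Thus the phenomenon discovered by Stafford and by Bernstein and Lunts for Weyl algebras occurs for all these algebras, simple or not. The intermediate dimensions for $U(\g)$ are realized by generalized Whittaker modules.
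\end{quote}

\section{Introduction}

The subject of this paper is the size of a simple module whose annihilator has been prescribed. We study it for a class of algebras that contains both the central quotients of semisimple enveloping algebras and the classical generalized Weyl algebras. \textbf{The ground field is $\C$ throughout.}

Let $\X$ be a normal irreducible affine variety whose coordinate ring is graded by the nonnegative integers, with $\C[\X]_0=\C$. Suppose that the smooth locus of $\X$ carries a symplectic form of weight $\kappa>0$ which extends to a regular $2$-form on a resolution of $\X$. Then $\X$ is a \emph{conical symplectic singularity} \cite{Bea}, and $\C[\X]$ has a Poisson bracket of degree $-\kappa$. A \emph{quantization} of $\X$ is a filtered algebra $A=\bigcup_{j\ge0}F_jA$ with
\begin{equation}
\gr A=\C[\X],\qquad [F_iA,F_jA]\subseteq F_{i+j-\kappa}A,
\end{equation}
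whose commutator induces this bracket.

The Weyl algebra $\WA_n$ quantizes $\C^{2n}$. More generally, take $R=\C[h_1,\dots,h_n]$, $\phi_i(h_j)=h_j-\delta_{i,j}$, and nonconstant polynomials $t_i\in\C[h_i]$. The \emph{classical generalized Weyl algebra} $R(\phi,t)$ of rank $n$ \cite{Ba} is generated over $R$ by elements $X_i,Y_i$ subject to
\begin{equation}\label{eq:gwa}
Y_iX_i=t_i,\quad X_iY_i=\phi_i(t_i),\quad X_ir=\phi_i(r)X_i,\quad Y_i\phi_i(r)=rY_i
\end{equation}
for $r\in R$, where generators with different indices commute. It quantizes a product of Kleinian singularities. Further examples are the quotients of $U(\g)$ and of finite $W$-algebras by central characters, the spherical symplectic reflection algebras, and the algebras of global sections of quantized conical symplectic resolutions (see \cite[Sec.~2]{Lo2}).

If $V$ is a simple module for one of these algebras and $d=\GK A/\ann_A(V)$ is positive, then
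\begin{equation}\label{eq:range}
d/2\ \le\ \GK V\ \le\ d-1 .
\end{equation}
The lower bound is due to Bernstein for $\WA_n$, to Gabber and Joseph for $U(\g)$, and to Losev \cite{Lo2} in general. The two bounds agree when $d=2$, which is the setting of the classifications of simple modules by Block \cite{Bl} and Bavula \cite{Ba}. The Whittaker modules of Kostant \cite{Ko} attain the lower bound. So do those which Benkart and Ondrus \cite{BO} constructed for the algebras \eqref{eq:gwa} by imposing the equations $X_iw=\zeta_iw$ with $\zeta_i\ne0$. In rank one, their results say that a single eigenvector equation defines a faithful simple module, even if the algebra is not simple.

For larger $d$, it was once expected that every simple module attains the lower bound. Stafford \cite{St} disproved this by exhibiting principal maximal one-sided ideals in the Weyl algebras, and he also gave a counterexample for $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Coutinho later treated other semisimple Lie algebras (see \cite[Sec.~5.1]{Bel}). Bernstein and Lunts \cite{BL} and Lunts \cite{Lu} showed that an element of $\WA_n$, $n\ge2$, with very general symbol of degree at least $4$ generates a maximal left ideal. Pereira \cite{Pe} obtained a related geometric result for generic vector fields. In \cite[Sec.~7]{Bel}, Bellamy takes up Stafford's results in the setting of quantized symplectic singularities and poses open problems about their simple modules. To our knowledge, it has not been known whether the upper bound in \eqref{eq:range} is always attained, even for the primitive ideals of $U(\g)$.

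We show in Theorem \ref{thm:large} that it is attained for every prime ideal of infinite codimension in every quantization $A$. If $\GK A\geq 4$, then by Theorem \ref{thm:principal} there is an element $u$ for which $A/A(u-\zeta)$ is faithful and simple for all $\zeta\ne0$, just as for the Whittaker modules in rank one. For enveloping algebras we obtain a complete answer in Theorem \ref{thm:main}: for every primitive ideal $J$ with $d=\GK U(\g)/J>0$,
\begin{equation}
\{\GK V \mid V \text{ simple},\ \ann_{U(\g)}(V)=J\}=\{d/2,\ d/2+1,\ \dots,\ d-1\}.
\end{equation}

Section \ref{sec:basic} collects the known results that we need. From \cite{BL} we take the idea of seeking a hypersurface that contains no smaller conical coisotropic subvariety. Here the ambient variety is singular, and the two-sided ideals of $A$ force the hypersurface to pass through prescribed singular strata. We show in Section \ref{sec:limits} that coisotropic subvarieties cannot degenerate into those strata. In Section \ref{sec:hyper} we degenerate the hypersurface to a union of many components and examine the holonomy of its Hamiltonian flow by the classical first-order method of Poincar\'e and Pontryagin. Section \ref{sec:simple} draws the consequences for modules. The last two sections combine them with Whittaker modules, first for generalized Weyl algebras and then for $U(\g)$.

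\section{Basic facts about quantizations\\ and their simple modules}\label{sec:basic}

Let $A$ be a quantization of a conical symplectic singularity. It is a Noetherian domain of countable dimension. For a finitely generated module $V$, let $\Var(V)$ be the support of $\gr V$ with respect to a good filtration. This closed set is \emph{conical}, that is, stable under the action of $\C^\times$ given by the grading, and its dimension is $\GK V$. If $I$ is an ideal, then $\Var(A/I)$ is a union of symplectic leaves.

\begin{thm}\label{thm:known} The following hold.
\begin{itemize}
\item[\rm(a)] {\rm\cite[Thms.~2.3, 2.5]{Ka}} A conical symplectic singularity has finitely many symplectic leaves. The symplectic form of each leaf extends to a regular $2$-form on any resolution of its closure.
\item[\rm(b)] {\rm\cite[Appendix]{ES}} The algebra $A$ has finitely many prime ideals, and each is primitive.
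\item[\rm(c)] {\rm\cite[Thm.~1.1]{Lo2}} If $V$ is simple with annihilator $P$, then $\Var(A/P)$ is the closure of a leaf $\mathcal L$. Every irreducible component of $\Var(V)$ meets $\mathcal L$, and $\Var(V)\cap\mathcal L$ is coisotropic in $\mathcal L$.
\end{itemize}
\end{thm}

Part (c) requires that the leaves have finite algebraic fundamental groups. As noted in \cite[Sec.~1.4]{Lo2}, this holds for symplectic singularities by \cite{Na}.

We also use the standard fact that $\GK(\overline A/\overline Ac)\le \GK\overline A-1$ for a regular element $c$ of $\overline A=A/P$ (see \cite[Ch.~8]{MR}). For $P$ prime, it implies that proper quotient rings of $\overline A$ have smaller dimension. It also gives the upper bound in \eqref{eq:range}. Indeed, if $\overline A$ is infinite-dimensional, it is not simple Artinian, so its socle is zero. Every maximal left ideal is then essential and contains a regular element.

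Finally, a simple module of countable dimension has only scalar endomorphisms. By the density theorem, the outer tensor product of two such modules is simple.

\section{Limits of coisotropic subvarieties}\label{sec:limits}

In this section and the next, $\X^\circ$ is a leaf of dimension $2n>0$ in a conical symplectic singularity, $\omega$ is its symplectic form, and $\X$ is its closure, which need not be normal. We write $H_f=\{f,\cdot\}$.

A closed subvariety $Z\subseteq\X$ will be called \emph{coisotropic} if it is irreducible, meets $\X^\circ$, and has coisotropic tangent space at a general point. In that case $k=\dim Z\ge n$, and $Z$ is preserved by the flow of $H_f$ whenever $f$ vanishes on $Z$. A subspace of dimension $k\ge n$ in a symplectic space of dimension $2n$ is coisotropic exactly when $\omega^{k-n+1}$ restricts to zero on it.

\begin{defn}
Let $\eps$ be the coordinate on $\C$, and let $k\geq n$. A \emph{coisotropic family of fibre dimension $k$} is an irreducible closed subvariety $\Z\subseteq\X\times\C$ of dimension $k+1$ such that
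\begin{enumerate}
\item $\Z$ is stable under the action of $\C^\times$ on $\X$, dominates $\C$, and meets $\X^\circ\times\C$;
\item $\omega^{k-n+1}\wedge d\eps$ restricts to zero on the smooth part of $\Z\cap(\X^\circ\times\C)$.
\end{enumerate}
\end{defn}

Condition 2 says that the fibres are coisotropic at general points of $\Z$. If $o$ is the vertex of $\X$, then $\Z$ contains $\{o\}\times\C$. Hence the fibre $\Z_0$ over $\eps=0$ is nonempty, conical, and of pure dimension $k$.

\begin{prop}\label{prop:limit}
Every irreducible component $Z$ of $\Z_0$ meets $\X^\circ$ and is coisotropic.
\end{prop}

\begin{proof}
Let $\pi:\widetilde\X\to\X$ be the functorial resolution of the normalization. It is an isomorphism over $\X^\circ$, and vector fields on $\X$ lift to $\widetilde\X$ by \cite{Se} and \cite[Cor.~4.7]{GKK}. By Theorem \ref{thm:known}(a), $\omega$ extends to a regular form $\widetilde\omega$ on $\widetilde\X$. By continuity, the contraction of $\widetilde\omega$ with the lift of $H_f$ is $\pm d(f\circ\pi)$ everywhere.

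Let $\widetilde\Z\subseteq\widetilde\X\times\C$ be the strict transform of $\Z$. Some component $\widetilde Z$ of its zero fibre maps onto $Z$. Both have dimension $k$, so $\pi|_{\widetilde Z}$ is an immersion at general points. Consider a divisor over $\widetilde Z$ in the normalization of $\widetilde\Z$. Near a general point it is defined by an analytic coordinate $\tau$ of which $\eps$ is a power. Condition 2 gives $\widetilde\omega^{k-n+1}\wedge d\tau=0$ there. Thus $\widetilde\omega^{k-n+1}$ restricts to zero on that divisor, and hence on $\widetilde Z$.

Let $z$ be a general point of $\widetilde Z$, put $T=T_z\widetilde Z$, and let $K$ be the kernel of $\widetilde\omega|_T$. The rank of $\widetilde\omega|_T$ is at most $2(k-n)$, so $\dim K\ge2n-k$. Let $\mathsf H\subseteq T_z\widetilde\X$ be the space of values of the lifted fields $H_f$, $f\in\C[\X]$. The differentials $d(f\circ\pi)$ span $T^*$, so $\widetilde\omega$ induces a surjection $\mathsf H\to K^*$. This map kills $\mathsf H\cap T$. Consequently,
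\begin{equation}\label{eq:span}
\dim(\mathsf H+T)\ \ge\ k+\dim K\ \ge\ 2n .
\end{equation}

Suppose that $Z$ misses $\X^\circ$. Put $D_0=\pi^{-1}(\X\setminus\X^\circ)$, and let $D_{i+1}$ be the singular locus of the reduced variety $D_i$. The flows of the lifted Hamiltonian fields preserve $D_0$, and therefore every $D_i$. If $D_i$ is the last of these sets to contain $\widetilde Z$, then $z$ is a smooth point of $D_i$, and $\mathsf H+T\subseteq T_zD_i$. This contradicts \eqref{eq:span}. So $Z$ meets $\X^\circ$, and it is coisotropic because $\omega^{k-n+1}$ vanishes on it.
\end{proof}

\section{Constructing a minimal hypersurface}\label{sec:hyper}

We keep the notation of Section \ref{sec:limits} and put $\X^\times=\X^\circ\setminus\{o\}$. This section is devoted to the following result.

\begin{thm}\label{thm:bertini}
Assume $n\ge2$, and let $\fb$ be a homogeneous ideal of $\C[\X]$ with no zero in $\X^\circ$. Then $\fb$ contains a homogeneous element $\sigma$ of positive degree such that
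\begin{itemize}
\item[\rm(a)] the zero scheme of $\sigma$ in $\X^\times$ is a smooth irreducible hypersurface;
\item[\rm(b)] every conical coisotropic subvariety on which $\sigma$ vanishes has dimension $2n-1$.
\end{itemize}
\end{thm}

After rescaling the grading, we may assume that $\C^\times$ acts faithfully on $\X$. Let $\eu$ be the vector field of this action. Choose $j>0$ such that $\fb_j$ has no common zero in $\X^\times$ and $\C[\X]_j$ generates the $j$th Veronese subring. The space $E=\fb_j\,\C[\X]_{2nj}$ has two properties.
\begin{itemize}
\item[(E1)] Any set of at most $2n+1$ points of $\X^\times$ in distinct $\C^\times$-orbits imposes independent conditions on $E$.
\item[(E2)] If $y\in\X^\times$ has trivial stabilizer, then $\{d_y\ell\mid \ell\in E,\ \ell(y)=0\}$ is the whole annihilator of $\eu(y)$ in $T_y^*\X$.
\end{itemize}
Both follow from the projective embedding of $\operatorname{Proj}\C[\X]$ given by $\C[\X]_j$. For (E2), note that $\X$ is a principal $\C^\times$-bundle over $\operatorname{Proj}\C[\X]$ near $y$.

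Set $N=6n+1$, and let $E_N\subseteq\fb$ be the span of the products of $N$ elements of $E$. Fix a countable algebraically closed field $\kk\subseteq\C$ over which $\X$, its grading, its bracket, and $E$ are defined. An element of $E$ or $E_N$, or a tuple of such elements, is \emph{generic} if its coordinates in bases defined over $\kk$ are algebraically independent over $\kk$. We will show that any generic $\sigma\in E_N$ satisfies the theorem.

Call $y\in\X^\times$ a \emph{regular zero} of $\ell\in E$ if $\ell(y)=0$, the stabilizer of $y$ is trivial, and $H_\ell(y)\notin\C\,\eu(y)$.

\begin{lem}\label{lem:regular}
Let $\ell\in E$ be generic, and let $Z$ be a conical coisotropic subvariety on which $\ell$ vanishes. Then $Z$ contains a regular zero of $\ell$.
\end{lem}

\begin{proof}
Let $y$ be a general point of $Z$. By Bertini's theorem $d_y\ell\neq0$, so $0\ne H_\ell(y)\in T_yZ$. Suppose that $c\in\C^\times$ fixes $y$. Since only finitely many stabilizers occur, $c$ fixes $Z$ pointwise. It also fixes the function $\ell$, because some element of the same degree is nonzero at $y$. Thus $c$ multiplies $H_\ell$ by the scalar by which it multiplies the bracket. As it fixes $H_\ell(y)$, it preserves $\omega$. Now $c$ has finite order, so its fixed space in $T_y\X$ is a symplectic subspace. This subspace contains the coisotropic space $T_yZ$ and must therefore be all of $T_y\X$. Hence $c$ acts trivially on $\X$, and $c=1$.

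For a point $y'\in\X^\times$ with trivial stabilizer, the conditions $\ell'(y')=0$ and $H_{\ell'}(y')\in\C\,\eu(y')$ define a subspace of $E$ of codimension $2n-1$, by (E1) and (E2). The set of such pairs $(y',\ell')$ therefore has dimension at most $\dim E+1$. Its fibre over the generic element $\ell$ has dimension at most $1$. Since $\dim Z\ge n\ge2$, the point $y$ lies outside this fibre.
\end{proof}

For the next two lemmas, fix $\ell_1\in E$ and a regular zero $y$ of $\ell_1$. Choose holomorphic Darboux coordinates $(x,\xi,s)$ centred at $y$, with $s\in\C^{2n-2}$, $\xi=\ell_1$, and $H_{\ell_1}=\partial/\partial x$. Let $\Delta$ be a small disc about $y$ in the curve $\xi=0$, $s=0$. After shrinking $\Delta$, we may assume that its points are regular zeros of $\ell_1$ and lie in distinct $\C^\times$-orbits.

A \emph{parameter} is a point $\theta=(\ell_2,\dots,\ell_N,v)$ of the vector space $\Theta=E^{\oplus(N-1)}\oplus E_N$. We write $p=\ell_2\cdots\ell_N$. For a closed path $\gamma$ in $\Delta$ on which $p$ has no zero, the integral
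\begin{equation}\label{eq:period}
w_\gamma(s)=\oint_\gamma\frac{v(x,0,s)}{p(x,0,s)}\,dx
\end{equation}
is holomorphic near $s=0$. We say that $\theta$ is \emph{good} if there are finitely many such paths, with a common base point, for which the differentials $d_0w_\gamma$ span $T_0^*\C^{2n-2}$. The good parameters form an open set in the classical topology.

\begin{lem}\label{lem:good}
Every irreducible closed subvariety $T\subseteq\Theta$ of codimension at most $2n$ contains a good parameter.
\end{lem}

\begin{proof}
Let $T_i$ be the closure of the projection of $T$ to the coordinates $\ell_2,\dots,\ell_i$, with $T_1$ a point. The codimension of $T_i$ is nondecreasing in $i$ and is at most $2n$. Hence $T_i=T_{i-1}\times E$ for all $i$ in some set $\mathcal I$ of $4n$ indices. The projection $\theta\mapsto(\ell_i)_{i\in\mathcal I}$ from $T$ to $E^{\mathcal I}$ is then dominant.

Choose distinct points of $\Delta$ indexed by $\mathcal I$. By (E1) and (E2), for each of them there is an element of $E$ whose restriction to $\Delta$ has a simple zero there and is nonzero at the others. Thus, on a nonempty classically open subset of $E^{\mathcal I}$, the following holds:
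\begin{equation}\label{eq:zeros}
\text{each $\ell_i|_\Delta$ has a simple zero $y_i$, and $\ell_i(y_j)\ne0$ for $i\ne j$ in $\mathcal I$.}
\end{equation}
By (E1), the elements of $E$ vanishing on $\Delta$ form a subspace of codimension greater than $2n$. So $p|_\Delta\neq0$ on a dense Zariski open subset of $T$. We can therefore choose a point of $T$ for which $p|_\Delta\ne0$ and \eqref{eq:zeros} holds. Fix its coordinates $\ell_2,\dots,\ell_N$. The corresponding fibre of $T$ has codimension at most $2n$ in $E_N$.

For $i\in\mathcal I$, let $\gamma_i$ run from a fixed base point to a small circle about $y_i$, once around that circle, and back, avoiding the zeros of $p$. We claim that the linear map
\begin{equation}\label{eq:periodmap}
E_N\longrightarrow (T_0^*\C^{2n-2})^{\mathcal I},\qquad v\longmapsto(d_0w_{\gamma_i})_{i\in\mathcal I},
\end{equation}
is surjective. Fix $i\in\mathcal I$ and take $v=q\prod_{j\ne1,i}\ell_j$, where $q$ is a sum of products of two elements of $E$. Then $v/p=q/\ell_i$, so $w_{\gamma_j}=0$ for $j\ne i$. The coordinates $s$ form a chart at $y_i$ on the submanifold $\ell_1=\ell_i=0$. In this chart, the residue theorem gives
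$$w_{\gamma_i}=2\pi\sqrt{-1}\;\frac{q}{\{\ell_1,\ell_i\}}.$$
The function $q/\{\ell_1,\ell_i\}$ is homogeneous of positive degree, since the bracket has negative degree. By (E2), its differentials at $y_i$ with $q(y_i)=0$ fill the annihilator of $\eu(y_i)$. If $q(y_i)\ne0$, its differential does not annihilate $\eu(y_i)$. So we obtain all of $T_{y_i}^*\X$, and the claim follows by restriction.

The $4n$-tuples that fail to span a space of dimension $2n-2$ form a determinantal variety of codimension $4n-(2n-2)+1>2n$. Its preimage under \eqref{eq:periodmap} has the same codimension and cannot contain our fibre of $T$.
\end{proof}

\begin{lem}\label{lem:holonomy}
Let $\theta$ be good, and let $\Z$ be a coisotropic family on which $\ell_1p+\eps v$ vanishes. If $\Delta\subseteq\Z_0$, then $\dim\Z_0\ge2n-1$.
\end{lem}

\begin{proof}
Choose paths $\gamma$ as in the definition of a good parameter, with base point $x_0$. Near these paths and for small $\eps$, the implicit function theorem shows that the hypersurface $\xi p+\eps v=0$ is a graph
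$$\xi+\eps g(x,s,\eps)=0,\qquad\text{where}\quad g(x,s,0)=\frac{v(x,0,s)}{p(x,0,s)}.$$
The function $\xi+\eps g$ vanishes on $\Z$. Its Hamiltonian field, with $\eps$ treated as a constant, is therefore tangent to $\Z$. In the coordinates $(x,s,\eps)$ on the graph this field is
\begin{equation}\label{eq:flow}
\frac{\partial}{\partial x}+\eps\{g,\cdot\},
\end{equation}
with the bracket taken in the variables $s$.

Let $\mathcal S$ be the germ of $\Z\cap\{x=x_0\}$ at $(s,\eps)=(0,0)$, and let $\mathcal J\subseteq\C\{s,\eps\}$ be the ideal of germs vanishing on it. This ideal is proper because $\Delta\subseteq\Z_0$. The flow of \eqref{eq:flow} identifies $\Z$ locally with the product of $\mathcal S$ and a disc, and it preserves $\eps$. The points with $\eps\ne0$ are dense in $\Z$, and hence in $\mathcal S$. Thus $\eps f\in\mathcal J$ implies $f\in\mathcal J$.

Integrating \eqref{eq:flow} around $\gamma$ gives a germ of an automorphism $\Phi_\gamma$ of the $(s,\eps)$-space at the origin. It preserves $\mathcal S$, and by \eqref{eq:period},
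$$f\circ\Phi_\gamma\equiv f+\eps\{w_\gamma,f\}\pmod{\eps^2}.$$
For $f\in\mathcal J$ we have $(f\circ\Phi_\gamma-f)/\eps\in\mathcal J$. It follows that the proper ideal $\mathcal J_0=\{f(s,0)\mid f\in\mathcal J\}$ of $\C\{s\}$ is stable under each $H_{w_\gamma}$. These vector fields span the tangent space at $0$. If $\mathcal J_0$ were nonzero, one of them would lower the order of an element of $\mathcal J_0$ of least order of vanishing. Therefore $\mathcal J_0=0$. This means that $\mathcal S$ contains the germ of $\{\eps=0\}$, so $\Z_0$ contains an open subset of the hypersurface $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
Let $\sigma\in E_N$ be generic. The linear system $E_N$ has no base point on $\X^\times$, and it defines a map whose image has dimension $2n-1\ge2$. So (a) follows from Bertini's theorems.

Suppose that $\sigma$ vanishes on a conical coisotropic subvariety of dimension $k$. Choose a generic tuple $(\ell_1,\dots,\ell_N,v)\in E^{\oplus N}\oplus E_N$, and let $\Omega$ be an algebraic closure of $\C(\eps)$. The coordinates of
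$$\sigma_\eps=\ell_1\cdots\ell_N+\eps v$$
are algebraically independent over $\kk$. Since $\C$ and $\Omega$ are algebraically closed of the same uncountable cardinality, there is an $\kk$-isomorphism $\C\to\Omega$ carrying $\sigma$ to $\sigma_\eps$. It carries the given subvariety to a conical coisotropic subvariety over $\Omega$. The closure of the image of the latter in $\X\times\C$ is a coisotropic family $\Z$ of fibre dimension $k$ on which $\sigma_\eps$ vanishes.

Let $Z$ be a component of $\Z_0$. It is conical, and it is coisotropic by Proposition \ref{prop:limit}. After renumbering, $\ell_1$ vanishes on $Z$. Lemma \ref{lem:regular} supplies a regular zero $y\in Z$ of $\ell_1$, and we choose $\Delta$ as above. Let $\kk'\subseteq\C$ be the algebraic closure of the field generated over $\kk$ by the coordinates of $\ell_1$ and $y$. Let $T\subseteq\Theta$ be the smallest closed subvariety defined over $\kk'$ that contains $\theta=(\ell_2,\dots,\ell_N,v)$. The coordinates of $y$ contribute transcendence degree at most $2n$, so $T$ is irreducible of codimension at most $2n$.

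By Lemma \ref{lem:good}, the good parameters form a nonempty classically open subset of $T$. As $\kk'$ is countable, Baire's theorem gives a good $\theta'\in T$ lying on no proper closed subvariety of $T$ defined over $\kk'$. Some automorphism of $\C$ over $\kk'$ takes $\theta$ to $\theta'$. It takes $\Z$ to a coisotropic family $\Z'$ of fibre dimension $k$ lying in the hypersurface defined by $\ell_1$ and $\theta'$. It takes $Z$ to a coisotropic component $Z'$ of $\Z'_0$. Because $y$ and $\ell_1$ are fixed, $Z'$ contains $y$ and $\ell_1$ vanishes on $Z'$. So $Z'$ contains the integral curve $\Delta$ of $H_{\ell_1}$. Lemma \ref{lem:holonomy} now gives $k\ge2n-1$, which proves (b).
\end{proof}

\section{Simple modules generated by an eigenvector}\label{sec:simple}

Let $A$ be a quantization of a conical symplectic singularity.

\begin{thm}\label{thm:large}
Let $P$ be a prime ideal of $A$, put $\overline A=A/P$, and assume $d=\GK\overline A>0$. There is an element $u\in\overline A$ with the following properties.
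\begin{itemize}
\item[\rm(a)] If $u$ has an eigenvector with nonzero eigenvalue in a simple $\overline A$-module $V$, then $\ann_A(V)=P$ and $\GK V=d-1$.
\item[\rm(b)] All but countably many $\zeta\in\C$ occur as eigenvalues of $u$ in simple $\overline A$-modules.
\end{itemize}
In particular, $P$ is the annihilator of a simple module of dimension $d-1$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:known}, $\X=\Var(\overline A)$ is the closure of a leaf $\X^\circ$ of dimension $d$. Let $I$ be the intersection of the nonzero prime ideals of $\overline A$, with $I=\overline A$ if there are none. There are finitely many of them and $\overline A$ is prime, so $I\ne0$. Hence $\Var(\overline A/I)$ is a union of leaves of dimension less than $d$. The image $\fb$ of $\gr I$ in $\C[\X]$ thus has no zero in $\X^\circ$.

If $d\ge4$, choose $\sigma\in\fb$ by Theorem \ref{thm:bertini}. If $d=2$, let $\sigma$ be any nonzero homogeneous element of $\fb$ of positive degree. Take $u\in I$ whose symbol maps to $\sigma$.

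Suppose that $V$ is simple and $uw=\zeta w$, where $0\ne w\in V$ and $\zeta\ne0$. Then $IV\ne0$, so the prime ideal $\ann_{\overline A}(V)$ is zero. Since $V$ is a quotient of $\overline A/\overline A(u-\zeta)$, the function $\sigma$ vanishes on $\Var(V)$. By Theorem \ref{thm:known}(c), every component of $\Var(V)$ is a conical coisotropic subvariety of $\X$. Its dimension is $d-1$, by Theorem \ref{thm:bertini} if $d\ge4$ and by \eqref{eq:range} if $d=2$. This proves (a).

For (b) we use Amitsur's counting argument. As $\sigma$ has positive degree and is not nilpotent, $u$ is transcendental over $\C$. The inverses $(u-\zeta)^{-1}$ that exist in $\overline A$ are therefore linearly independent, so there are only countably many. One-sided inverses in a Noetherian ring are two-sided. Hence, for every other $\zeta$, the module $\overline A/\overline A(u-\zeta)$ is nonzero and has a simple quotient.
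\end{proof}

\begin{thm}\label{thm:principal}
If $\GK A\ge4$, there exists $u\in A$ such that $A/A(u-\zeta)$ is a faithful simple module for every nonzero $\zeta\in\C$.
\end{thm}

\begin{proof}
Take $P=0$ in the preceding proof, so that $\X$ is normal and $\gr A=\C[\X]$. Since this ring is a domain,
$$\gr\big(A/A(u-\zeta)\big)=\C[\X]/(\sigma).$$
A principal ideal in a normal domain has no embedded primes. The complement of $\X^\times$ has codimension at least $2$, so Theorem \ref{thm:bertini}(a) shows that $(\sigma)$ is prime. It follows that $A/A(u-\zeta)$ is nonzero, and that its quotient by any nonzero submodule has dimension at most $d-2$. But each of its simple quotients is faithful of dimension $d-1$ by Theorem \ref{thm:large}(a). So the module itself is simple and faithful.
\end{proof}

\section{Classical generalized Weyl algebras}

Let $A=R(\phi,t)$ be as in \eqref{eq:gwa}, and put $m_i=\deg t_i$. Give $h_i$ degree $2$, and give $X_i$ and $Y_i$ degree $m_i$. Then $\gr A$ is the tensor product of the rings $\C[x,y,h]/(xy-h^{m_i})$, with a bracket of degree $-2$. Thus $A$ quantizes a product of $n$ Kleinian singularities of type $\mathrm A$.

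\begin{cor}\label{cor:gwa}
Let $A$ be a classical generalized Weyl algebra of rank $n$. There is an element $u\in A$ such that $A(u-\zeta)$ is a maximal left ideal for all $\zeta\ne0$. The dimensions of the faithful simple $A$-modules are exactly $n,n+1,\dots,2n-1$.
\end{cor}

\begin{proof}
The only $\phi$-stable ideals of $R$ are $0$ and $R$. By \cite[Cor.~3.13, Thms.~4.4, 6.4]{BO}, the universal Whittaker module
$$A\Big/\sum_iA(X_i-\zeta_i)\cong R\qquad(\zeta_i\ne0)$$
is simple and faithful. Its dimension is $n$. For the first assertion, take $u=X_1$ if $n=1$, and apply Theorem \ref{thm:principal} otherwise.

For $1\le j\le n$, write $A=A'\otimes A''$, where the factors have ranks $j$ and $n-j$. By Theorem \ref{thm:large}, $A'$ has a faithful simple module of dimension $2j-1$. Its tensor product with a universal Whittaker module for $A''$ is faithful and simple of dimension $n+j-1$. No other dimensions occur, by \eqref{eq:range}.
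\end{proof}

\section{Enveloping algebras}

Let $\g$ be a semisimple Lie algebra, identified with $\g^*$ by the Killing form. Put $U=U(\g)$, and let $\mathcal N$ be the nilpotent cone. The tensor decomposition in Corollary \ref{cor:gwa} will be replaced by Whittaker modules attached to a varying nilpotent element.

Complete $e\in\mathcal N$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$, allowing the zero triple. Let $\g(i)$ be the $i$-eigenspace of $\ad h$, and set
$$\chi=(e,\cdot),\qquad \fa=\bigoplus_{i\le-2}\g(i),\qquad a=\dim\fa,\qquad 2r=\dim\g(-1).$$
The orbit $\OO_e$ of $e$ has dimension $2(a+r)$, and $\chi([\cdot,\cdot])$ is a symplectic form on $\g(-1)$. The Slodowy slice $S=e+\ker\ad f$ meets a nilpotent orbit $\OO$ exactly when $e\in\overline\OO$, and then
\begin{equation}\label{eq:transverse}
\dim(\OO\cap S)=\dim\OO-2(a+r).
\end{equation}

Call a vector $w$ in a $\g$-module a \emph{Whittaker vector} if $xw=\chi(x)w$ for all $x\in\fa$. The universal module generated by such a vector is $Q=U\otimes_{U(\fa)}\C_\chi$. Its Whittaker vectors form the algebra $B=\operatorname{End}_U(Q)^{\rm op}$. The invariants of $\ad\g(-1)$ in $B$ form the finite $W$-algebra $W$ \cite{Pr,GG}. These spaces carry the Kazhdan filtration, in which $\g(i)$ has degree $i+2$. We use the following known facts.
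\begin{itemize}
\item[(W1)] We have $\gr Q=\C[e+\fa^\perp]$ and $\gr W=\C[S]$. The action map $\exp(\fa\oplus\g(-1))\times S\to e+\fa^\perp$ is an isomorphism compatible with the gradings \cite[Lem.~2.1, Thm.~4.1]{GG}.
\item[(W2)] For a maximal ideal $\mathfrak m$ of the centre of $U$, the algebra $W/\mathfrak mW$ quantizes $S\cap\mathcal N$, with $\kappa=2$. This variety is normal and has a symplectic resolution \cite{Pr,Gi}.
\item[(W3)] Let $\mathfrak l\subseteq\g(-1)$ be Lagrangian, and put $Q_{\mathfrak l}=Q/Q\mathfrak l$, which is a free right $W$-module. For each ideal $J\supseteq\mathfrak mU$ of $U$ there is an ideal $J_\dagger\supseteq\mathfrak mW$ of $W$ such that $JQ_{\mathfrak l}=Q_{\mathfrak l}J_\dagger$ and $\Var(W/J_\dagger)=\Var(U/J)\cap S$. See \cite[Thm.~4.1.4]{Gi} together with Skryabin's equivalence \cite[Appendix]{Pr}, or \cite[Sec.~3.4]{Lo1}.
\end{itemize}

The next lemma is a variant of Skryabin's theorem in which no condition is imposed on $\g(-1)$. Its proof follows that of Gan and Ginzburg.

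\begin{lem}\label{lem:whittaker} The following hold.
\begin{itemize}
\item[\rm(a)] $B\cong\WA_r\otimes W$, and $Q$ is a free right $B$-module.
\item[\rm(b)] If $V$ is a simple $B$-module, then $Q\otimes_BV$ is a simple $U$-module of dimension $a+\GK V$.
\item[\rm(c)] An ideal $J\supseteq\mathfrak mU$ annihilates $Q\otimes_BV$ if and only if $J_\dagger$ annihilates $V$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $G_\fa=\exp\fa$. By (W1),
$$\gr Q\cong\C[G_\fa]\otimes\C[\g(-1)\times S],$$
where $G_\fa$ acts by translation on the first factor. Hence $H^i(\fa,\gr Q)=0$ for $i>0$. The spectral sequence of the filtered Chevalley--Eilenberg complex gives $\gr B=(\gr Q)^\fa$, as in \cite[Sec.~5]{GG}. A homogeneous basis of $\C[G_\fa]$ therefore lifts to a basis of $Q$ over $B$ that is compatible with the filtrations. The image of $\g(-1)$ generates a copy of $\WA_r$ in $B$, and its adjoint action is locally nilpotent. By Taylor expansion, $B$ is the tensor product of $\WA_r$ and its centralizer, which is $W$.

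(b) Write $V=Bw$ and $M=Q\otimes_BV$, and filter these modules by $F_jB\,w$ and $F_jQ\otimes w$. By (a), $\gr M\cong\C[G_\fa]\otimes\gr V$. For $x\in\g(-i)\subseteq\fa$, the operator $x-\chi(x)$ lowers degree by $i$ and acts on $\gr M$ through the first factor. The invariants in $\gr M$ are $\gr V$, so induction on degree shows that the Whittaker vectors of $M$ are exactly $1\otimes V$. In a nonzero submodule of $M$, a nonzero vector of least degree is a Whittaker vector. Such a submodule thus meets $1\otimes V$ in a nonzero $B$-submodule, and so it is all of $M$.

The space $F_jQ$ is spanned by PBW monomials in elements of positive Kazhdan degree. Hence, if $U_j$ denotes the usual filtration,
$$F_jM\subseteq U_j(1\otimes w)\subseteq F_{cj}M$$
for some constant $c$. The dimension formula now follows from the description of $\gr M$.

(c) Since $Q$ is free, each element of $U$ acts on it by a matrix over $B$. The element annihilates $Q\otimes_BV$ exactly when all entries of this matrix annihilate $V$. So $\ann_U(Q\otimes_BV)$ depends only on $\ann_B(V)$. As $\WA_r$ is central simple, $\ann_B(V)=\WA_r\otimes P$, where $P=\ann_W(V)$. We may therefore replace $V$ by $(\WA_r/\WA_r\mathfrak l)\otimes(W/P)$. Then $Q\otimes_BV=Q_{\mathfrak l}/Q_{\mathfrak l}P$, and (W3) gives the assertion.
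\end{proof}

It remains to show that there are enough nilpotent orbits.

\begin{lem}\label{lem:orbits}
Let $\OO$ be a nilpotent orbit, and let $c$ be an integer with $0\le c\le\frac12\dim\OO$. There exists $e\in\overline\OO$ for which $a\le c\le a+r$.
\end{lem}

\begin{proof}
Among the elements $e\in\overline\OO$ with $a+r\ge c$, choose one for which $a+r$ is least. We may assume $e\ne0$. Put $\mathfrak p=\bigoplus_{i\ge0}\g(i)$ and $\mathfrak u=\bigoplus_{i\ge2}\g(i)$, and let $G_{\mathfrak p}$ be the parabolic subgroup corresponding to $\mathfrak p$. If $x\in\OO_e\cap\mathfrak u$, its centralizer has dimension $\dim\g(0)+\dim\g(1)$, so
$$\dim[\mathfrak p,x]\ \ge\ \dim\mathfrak p-\dim\g(0)-\dim\g(1)=\dim\mathfrak u=a.$$
Thus $G_{\mathfrak p}x$ is open in $\mathfrak u$. It follows that $\OO_e\cap\mathfrak u=G_{\mathfrak p}e$ and $\mathfrak u\subseteq\overline{\OO}_e$.

For $x\in\mathfrak u$, let $x_2$ be its component in $\g(2)$. The determinant of $(\ad x_2)^2:\g(-2)\to\g(2)$ is a homogeneous polynomial of positive degree on $\mathfrak u$ with no zero on $G_{\mathfrak p}e$. Its zero set has dimension $a-1$ and lies in $\overline\OO_e\setminus\OO_e$. Some orbit $\OO'$ in this boundary therefore satisfies $\dim(\OO'\cap\mathfrak u)\ge a-1$. Now $\mathfrak u$ lies in the nilradical of a Borel subalgebra, and that nilradical meets $\OO'$ in dimension $\frac12\dim\OO'$ \cite[Sec.~3.3]{CG}. By the choice of $e$, we obtain $a-1\le\frac12\dim\OO'<c$.
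\end{proof}

\begin{thm}\label{thm:main}
Let $J$ be a primitive ideal of $U(\g)$ with $d=\GK U(\g)/J>0$. A simple module with annihilator $J$ and Gelfand--Kirillov dimension $\delta$ exists if and only if $\delta$ is an integer and $d/2\le\delta\le d-1$.
\end{thm}

\begin{proof}
The ideal $J$ contains a maximal ideal $\mathfrak m$ of the centre, and $U/\mathfrak mU$ quantizes $\mathcal N$. So the condition is necessary by \eqref{eq:range}, and $\Var(U/J)=\overline\OO$ for an orbit $\OO$ of dimension $d$.

Conversely, put $c=d-1-\delta$, so that $0\le c<d/2$. Choose $e\in\overline\OO$ by Lemma \ref{lem:orbits}, and put $i=a+r-c$. Then $0\le i\le r$. By (W3) and \eqref{eq:transverse}, $W/J_\dagger$ has dimension $d-2(a+r)$. Choose a prime ideal $P$ minimal over $J_\dagger$ such that $W/P$ has this same dimension. By (W2), $\WA_i\otimes(W/\mathfrak mW)$ quantizes the conical symplectic singularity $\C^{2i}\times(S\cap\mathcal N)$. Its prime quotient $\WA_i\otimes(W/P)$ has dimension $d-2c>0$. Theorem \ref{thm:large} supplies a faithful simple module $V'$ for this quotient with $\GK V'=d-2c-1$.

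Let $\WA_{r-i}$ act on $\C[z_1,\dots,z_{r-i}]$ in the usual way, and set
$$V=\C[z_1,\dots,z_{r-i}]\otimes V',\qquad M=Q\otimes_BV.$$
Then $V$ is a simple $B$-module with $\ann_W(V)=P$. By Lemma \ref{lem:whittaker}, $M$ is simple, and
$$\GK M=a+(r-i)+(d-2c-1)=d-1-c=\delta.$$
Put $J'=\ann_U(M)$. Lemma \ref{lem:whittaker}(c) gives $J\subseteq J'$ and $J'_\dagger\subseteq P$. By (W3) and \eqref{eq:transverse}, the second inclusion implies $\GK U/J'\ge d$. Since $J$ is prime, $J'=J$.
\end{proof}

\begin{exam}
Let $J$ be the Joseph ideal in type $\mathrm E_8$, so that $d=58$. The choice $e=0$ gives a simple module of dimension $57$. For $e$ in the minimal orbit we have $a=1$ and $r=28$, and the construction gives simple modules with annihilator $J$ of each dimension from $29$ to $56$. Each of the latter is generated by an eigenvector, with nonzero eigenvalue, for a long root vector.
\end{exam}

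\begin{rem}
For an arbitrary conical symplectic singularity, we have shown only that the largest dimension allowed by \eqref{eq:range} occurs. Our constructions of the smaller dimensions depend on Whittaker modules, and we do not know a substitute for them in general.
\end{rem}

\begin{thebibliography}{GKK}
\small
\bibitem[Ba]{Ba} V.V. Bavula, \emph{Generalized Weyl algebras and their representations}, Algebra i Analiz \textbf{4} (1992), 75--97.
\bibitem[Bea]{Bea} A. Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000), 541--549.
\bibitem[Bel]{Bel} G. Bellamy, \emph{Module structure of Weyl algebras}, arXiv:2510.19344.
\bibitem[BO]{BO} G. Benkart and M. Ondrus, \emph{Whittaker modules for generalized Weyl algebras}, Represent. Theory \textbf{13} (2009), 141--164. Numbering refers to the preprint of March 2008.
\bibitem[BL]{BL} J. Bernstein and V. Lunts, \emph{On non-holonomic irreducible $D$-modules}, Invent. Math. \textbf{94} (1988), 223--243.
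\bibitem[Bl]{Bl} R. Block, \emph{The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra}, Adv. Math. \textbf{39} (1981), 69--110.
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.
\bibitem[ES]{ES} P. Etingof and T. Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I. Losev, Geom. Funct. Anal. \textbf{20} (2010), 958--987.
\bibitem[GG]{GG} W.L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), 243--255.
\bibitem[Gi]{Gi} V. Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent. Theory \textbf{13} (2009), 236--271.
\bibitem[GKK]{GKK} D. Greb, S. Kebekus, and S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.
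\bibitem[Ka]{Ka} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.
\bibitem[Ko]{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.
\bibitem[Lo1]{Lo1} I. Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 35--59.
\bibitem[Lo2]{Lo2} I. Losev, \emph{Bernstein inequality and holonomic modules}, Adv. Math. \textbf{308} (2017), 941--963; arXiv:1501.01260.
\bibitem[Lu]{Lu} V. Lunts, \emph{Algebraic varieties preserved by generic flows}, Duke Math. J. \textbf{58} (1989), 143--170.
\bibitem[MR]{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.
\bibitem[Na]{Na} Y. Namikawa, \emph{Fundamental groups of symplectic singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 321--334.
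\bibitem[Pe]{Pe} J.V. Pereira, \emph{The characteristic variety of a generic foliation}, J. Eur. Math. Soc. \textbf{14} (2012), 307--319.
\bibitem[Pr]{Pr} A. Premet, \emph{Special transverse slices and their enveloping algebras}, with an appendix by S. Skryabin, Adv. Math. \textbf{170} (2002), 1--55.
\bibitem[Se]{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.
\bibitem[St]{St} J.T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. \textbf{79} (1985), 619--638.
\end{thebibliography}

\end{document}
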